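\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\begin{document}
\title{The linear and algebraic relations among parametrized multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We insert one complex parameter in the iterated integrals which represent multiple polylogarithms, and we determine all linear and algebraic relations among the resulting functions. In the domain of the defining series, and in particular for multiple $L$-values of every level, all of these relations come from harmonic products. This extends a theorem of Hirose, Murahara and Onozuka on the linear relations in level one. As applications, we count the independent functions in prime level up to an error term coming from level two, and we show that duality is the only relation among parametrized multiple $T$-values.
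\end{abstract}
\textbf{Keywords}: Multiple polylogarithm; Multiple $L$-value; Kawashima's relation; Algebraic independence

\section{Introduction}
Let $k_1,\ldots,k_n$ be positive integers with $k_n\ge2$. The multiple zeta value $\zeta(k_1,\ldots,k_n)$ is the value at $\alpha=1$ of the series
\[
Z(k_1,\ldots,k_n;\alpha)=\sum_{0\le m_1<\cdots<m_n}\frac{(\alpha)_{m_1}}{m_1!}\frac{m_n!}{(\alpha)_{m_n}}\prod_{i=1}^n\frac1{(m_i+\alpha)^{k_i}},
\]
where $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$. M. Igarashi (\cite{Ig}) gave an iterated integral representation of this series and proved Ohno's relation for it. The relations among multiple zeta values are known only conjecturally, but the linear relations which hold for all $\alpha$ have been determined.

To state that result, we identify an index $(k_1,\ldots,k_n)$ with the word $yx^{k_1-1}\cdots yx^{k_n-1}$. We write $*$ for the harmonic product and $\phi$ for the substitution $x\mapsto x+y$, $y\mapsto-y$.

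\begin{thmA}[Hirose--Murahara--Onozuka \cite{HMO}]
The $\mathbb{Q}$-linear relations among the functions $Z(\mathbf{k};\alpha)$ are spanned by the elements $\phi(u*v)x$ with $u,v\in y\mathbb{Q}\langle x,y\rangle$.
\end{thmA}

At $\alpha=1$ these elements form the linear part of Kawashima's relation (\cite{Ka}). Several relations of this kind have been extended beyond multiple zeta values. The derivation relation and Kawashima's relation have analogues for multiple $L$-values (\cite{AK}, \cite{KaT}), and Ohno's relation has one for multiple polylogarithms (\cite{KMS}; see also the iterated beta integrals of \cite{HS}). These works construct relations, and we know of no counterpart of the completeness assertion in Theorem A, even for alternating sums. In this paper, we solve the completeness problem for arbitrary complex arguments, and for algebraic as well as linear relations.

We now define our functions. Fix a finite set $S\subset(\C\cup\{\infty\})\setminus[0,1]$ with $\infty\in S$. Let $\fA$ be the $\C$-vector space whose basis consists of the words $w=e_{a_1}\cdots e_{a_l}$ with $a_i\in\{0,1\}\cup(S\setminus\{\infty\})$, $l\ge2$, $a_1\ne0$ and $a_l\ne1$. We identify $e_a$ with $dt/(t-a)$. For $\mathrm{Re}\,s\ge0$ we put
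\[
I(w;s)=\int_{0<t_1<\cdots<t_l<1}\left(\frac{t_1(1-t_l)}{(1-t_1)t_l}\right)^{s}\prod_{i=1}^l\frac{dt_i}{t_i-a_i},
\]
and we extend $I$ linearly to $\fA$. The numbers $I(w;0)$ are the multiple polylogarithms. If $S$ consists of $\infty$ and the $N$-th roots of unity other than $1$, they are, up to sign, the multiple $L$-values of level $N$. If $S=\{\infty\}$, the integral representation in \cite{Ig} says that $I(w;s)=\pm Z(\mathbf{k};s+1)$.

We use another basis of $\fA$. Put $e_\infty=0$ and $\eta_a=e_a-e_1$ for $a\in S\cup\{0\}$. For $r\ge1$, $a_0,\ldots,a_r\in S$ and $k_1,\ldots,k_r\ge1$, put
\begin{multline*}
[a_0,k_1,a_1,\ldots,k_r,a_r]\\
=(-1)^{r-1}\eta_{a_0}\eta_0^{k_1-1}\eta_{a_1}\eta_0^{k_2-1}\cdots\eta_{a_{r-1}}\eta_0^{k_r-1}(e_0-e_{a_r}).
\end{multline*}
We call this element a \emph{path} from $a_0$ to $a_r$, of length $r$ and weight $k_1+\cdots+k_r$. The paths of weight $n$ form a basis of the part of $\fA$ spanned by the words with $n+1$ letters.

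Put $\lambda_\infty=0$ and $\lambda_a=\log\frac{a}{a-1}$ for the other $a\in S$, where $|\mathrm{Im}\,\lambda_a|<\pi$. Let $\Gamma$ be the additive group generated by these numbers, and let $\fh$ be the $\C$-span of the words in the letters $z_{k,\mu}$ ($k\ge1$, $\mu\in\Gamma$). It is a commutative algebra with unit $1$ under the harmonic product
\[
z_{k,\mu}u*z_{l,\nu}v=z_{k,\mu}(u*z_{l,\nu}v)+z_{l,\nu}(z_{k,\mu}u*v)+z_{k+l,\mu+\nu}(u*v).
\]
Let $\fm$ be the span of the non-empty words, and $\fm*\fm$ the span of their products. Replacing $\Gamma$ by its image in $\C/2\pi i\mathbb{Z}$, we get $\bar\fh$, $\bar\fm$ and a homomorphism $\fh\to\bar\fh$, $u\mapsto\bar u$.

We need three linear maps. The map $\kappa:\fA\to\fm$ is given by
\[
\kappa([a_0,k_1,a_1,\ldots,k_r,a_r])=z_{k_1,\mu_1}\cdots z_{k_r,\mu_r},\qquad\mu_i=\lambda_{a_i}-\lambda_{a_{i-1}}.
\]
The map $\tau:\fh\to\fh$ is the derivation for concatenation with $\tau(z_{k,\mu})=kz_{k+1,\mu}-\mu z_{k,\mu}$. The map $\Theta:\fh\to\fh$ is defined recursively by requiring
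\begin{equation}\label{eq:Theta}
\sum_{uv=w}\Theta(u)*v=\tau(w)
\end{equation}
for every word $w$. We put $\theta(c)=\overline{\Theta(\kappa(c))}\in\bar\fm$ for $c\in\fA$.

\begin{theorem}\label{thm:1}
Let $c_1,\ldots,c_n\in\fA$ and $P\in\C(s)[X_1,\ldots,X_n]$. Then $P(I(c_1;s),\ldots,I(c_n;s))$ vanishes identically if and only if
\[
P(\theta(c_1),\ldots,\theta(c_n))=0
\]
in the algebra $(\C(s)\otimes\bar\fh,*)$.
\end{theorem}

For most $S$ this criterion takes a much simpler form. We call $S$ \emph{non-resonant} if no two of the numbers $\lambda_b-\lambda_a$ ($a,b\in S$) differ by a non-zero integer multiple of $2\pi i$. If $|a-\frac12|>\frac12$, then $|\mathrm{Im}\,\lambda_a|<\pi/2$. Hence $S$ is non-resonant whenever it lies outside the closed disc with diameter $[0,1]$. This covers the domain $|a|\ge1$ of the series for multiple polylogarithms, and therefore multiple $L$-values of every level.

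\begin{theorem}\label{thm:2}
Suppose that $S$ is non-resonant.

$\mathrm{(i)}$ An element $c\in\fA$ satisfies $I(c;s)=0$ for all $s$ if and only if $\kappa(c)\in\fm*\fm$.

$\mathrm{(ii)}$ If $\kappa(c_1),\ldots,\kappa(c_n)$ are linearly independent modulo $\fm*\fm$, then the functions $I(c_1;s),\ldots,I(c_n;s)$ are algebraically independent over $\C(s)$.
\end{theorem}

For $S=\{\infty\}$, put $x=e_0$ and $y=-e_1$. Then the paths are the elements $-\phi(yx^{k_1-1}\cdots yx^{k_r-1})x$, and Theorem \ref{thm:2} (i) reduces to Theorem A. The conclusion of Theorem \ref{thm:2} can fail when $S$ meets the boundary of the above disc (Remark \ref{rem:res}). Both theorems concern functions of $s$. They do not assert any independence of the numbers $I(w;0)$.

The paper is arranged as follows. In Section 2, we derive a difference equation in $s$ from an integral representation (Propositions \ref{prop:int} and \ref{prop:diff}), and we show that $\Theta$ solves the same equation formally (Proposition \ref{prop:formal}). Comparing the two solutions gives Theorem \ref{thm:1}. In Section 3, we prove Theorem \ref{thm:2} and restate it in terms of a Lie algebra of paths (Proposition \ref{prop:Lie}). We apply this to multiple $L$-values of prime level (Corollary \ref{cor:dim}) and to multiple $T$-values (Corollary \ref{cor:T}).

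\section{Proof of Theorem \ref{thm:1} and a relation for multiple polylogarithms}
Throughout this section, $p=[a_0,k_1,a_1,\ldots,k_r,a_r]$ is a path and $\mu_i=\lambda_{a_i}-\lambda_{a_{i-1}}$. Put $\sigma(v)=e^v/(1+e^v)$ and
\[
J(x_0,\ldots,x_r)=\int_{-\infty}^{\infty}\sigma(v-x_0)\cdots\sigma(v-x_{r-1})\,\sigma(x_r-v)\,dv
\]
for $|\mathrm{Im}\,x_i|<\pi$. This function is unchanged by a common real translation of the $x_i$.

\begin{proposition}\label{prop:int}
With $x_i=\lambda_{a_i}-(d_1+\cdots+d_i)$, we have
\begin{equation}\label{eq:int}
I(p;s)=(-1)^{r-1}\int_{(0,\infty)^r}J(x_0,\ldots,x_r)\prod_{i=1}^r\frac{d_i^{k_i-1}e^{-sd_i}}{(k_i-1)!}\,\mathrm{d}d_i
\end{equation}
for $\mathrm{Re}\,s\ge0$. Moreover, $I(p;s)$ is the Laplace transform of a function in $L^1(0,\infty)$.
\end{proposition}

\begin{proof}
The integral $I(w;0)$ converges absolutely, because $a_1\ne0$, $a_l\ne1$ and no pole lies in $(0,1)$. The additional factor in $I(w;s)$ has absolute value at most $1$. Under $v=\log\frac{t}{1-t}$, this factor becomes $e^{-s(v_l-v_1)}$, and for $a\in S$ we have
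\begin{equation}\label{eq:forms}
\eta_0=dv,\qquad\eta_a=\sigma(v-\lambda_a)\,dv,\qquad e_0-e_a=\sigma(\lambda_a-v)\,dv.
\end{equation}
Let $d_i$ be the distance between the variables attached to $a_{i-1}$ and $a_i$. Integration over the $k_i-1$ variables between them gives $d_i^{k_i-1}/(k_i-1)!$, and integration over the first variable gives $J$. This proves \eqref{eq:int}. The last assertion follows from Fubini's theorem, if we take $d_1+\cdots+d_r$ as one of the coordinates.
\end{proof}

Put $\chi(p)=e^{-\mu_1-\cdots-\mu_r}$, and define $\chi$ by the same formula on the words of $\fh$ and $\bar\fh$. For $r\ge2$, let $p'=[a_1,k_2,\ldots,a_r]$ and $p''=[a_0,\ldots,k_{r-1},a_{r-1}]$. Likewise, $w'$ and $w''$ denote a word $w$ without its first and its last letter, respectively.

\begin{proposition}\label{prop:diff}
For $\mathrm{Re}\,s\ge1$, the difference $\chi(p)I(p;s-1)-I(p;s)$ is equal to
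\[
\begin{cases}
k_1s^{-k_1-1}-\mu_1s^{-k_1}&\text{if }r=1,\\
s^{-k_1}I(p';s)-s^{-k_r}\chi(p'')I(p'';s-1)&\text{if }r\ge2.
\end{cases}
\]
\end{proposition}

\begin{proof}
We use the elementary identities
\begin{align*}
(1-e^{x-y})\,\sigma(v-x)\sigma(y-v)&=\sigma(y-v)-\sigma(x-v),\\
\sigma(v-y)\sigma(x-v)&=e^{x-y}\sigma(v-x)\sigma(y-v).
\end{align*}
The integral over $\mathbb{R}$ of the right-hand side of the first one is $y-x$. Apply the first identity to $(x_0,x_r)$ and then, if $r\ge2$, the second to $(x_0,x_{r-1})$. We find that $(1-e^{x_0-x_r})J(x_0,\ldots,x_r)$ equals $\mu_1-d_1$ if $r=1$, and equals
\[
J(x_1,\ldots,x_r)-e^{x_0-x_{r-1}}J(x_0,\ldots,x_{r-1})
\]
if $r\ge2$. Here
\[
e^{x_0-x_r}=\chi(p)e^{d_1+\cdots+d_r},\qquad e^{x_0-x_{r-1}}=\chi(p'')e^{d_1+\cdots+d_{r-1}}.
\]
Integrating as in \eqref{eq:int} gives the assertion. Every term converges absolutely for $\mathrm{Re}\,s\ge1$.
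\end{proof}

Let $T$ be the $\C(s)$-linear operator on $\C(s)\otimes\fh$ with $T(1)=1$ and $T(w)=w+s^{-k_1}w'$ for $w=z_{k_1,\mu_1}\cdots z_{k_r,\mu_r}$. We define $T$ on $\C(s)\otimes\bar\fh$ in the same way.

\begin{proposition}\label{prop:formal}
$\mathrm{(i)}$ The operator $T$ is multiplicative for $*$. For $w$ as above, $T\Theta(w)-\Theta(w)$ is equal to
\[
\begin{cases}
k_1s^{-k_1-1}-\mu_1s^{-k_1}&\text{if }r=1,\\
s^{-k_1}\Theta(w')-s^{-k_r}T\Theta(w'')&\text{if }r\ge2.
\end{cases}
\]

$\mathrm{(ii)}$ We have $\Theta(\fm*\fm)=0$, and $\Theta(u)\equiv\tau(u)$ modulo $\fm*\fm$ for all $u\in\fh$.
\end{proposition}

\begin{proof}
The algebra $(\fh,*)$ is a commutative Hopf algebra under deconcatenation (\cite{Ho}, \cite{HI}). For linear maps $f,g:\fh\to\C(s)\otimes\fh$, put $(f\star g)(w)=\sum_{uv=w}f(u)*g(v)$. The identity map has a $\star$-inverse $\gamma$, the antipode, which is multiplicative. Equation \eqref{eq:Theta} says that $\Theta\star\mathrm{id}=\tau$, that is, $\Theta=\tau\star\gamma$.

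(i) Put $E(1)=1$, $E(z_{k,\mu})=s^{-k}$, and $E=0$ on longer words. Then $E$ is multiplicative, and hence so is $T=E\star\mathrm{id}$. Since $\tau$ acts on one letter at a time, $T\tau=(E\tau)\star\mathrm{id}+E\star\tau$. Applying $T$ to \eqref{eq:Theta}, we get
\[
(T\Theta)\star E\star\mathrm{id}=(E\tau+E\star\Theta)\star\mathrm{id}.
\]
Thus $(T\Theta)\star E=E\tau+E\star\Theta$. Evaluating this at $w$ and using $\Theta(1)=0$, we obtain (i).

(ii) The map $\tau$ is a derivation for the product $(z_{k,\mu},z_{l,\nu})\mapsto z_{k+l,\mu+\nu}$ of letters, and therefore also for $*$. It follows that
\[
\Theta(u*v)=\Theta(u)*(\mathrm{id}\star\gamma)(v)+(\mathrm{id}\star\gamma)(u)*\Theta(v),
\]
which is zero for $u,v\in\fm$. The congruence follows from \eqref{eq:Theta}, since $\Theta(\fh)\subset\fm$.
\end{proof}

Define a ring endomorphism $\varphi$ of $\C(s)\otimes\bar\fh$ by
\[
\varphi(c(s)w)=c(s-1)\chi(w)^{-1}T(w)
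\]
for $c(s)\in\C(s)$ and words $w$. The next lemma adapts the usual proof of the independence of nested sums (compare \cite{AS}, \cite{Bo}).

\begin{lemma}\label{lem:simple}
Every non-zero $\C(s)$-subspace $V$ of $\C(s)\otimes\bar\fh$ with $\varphi(V)\subset V$ contains $1$.
\end{lemma}

\begin{proof}
Choose a non-zero $f=\sum c_w(s)w\in V$ for which the greatest length $r$ of a word is minimal and, subject to this, the number of words of length $r$ is minimal. We may assume that $c_{w_0}=1$ for a word $w_0$ of length $r$. The minimality gives $\chi(w_0)\varphi(f)=f$.

Suppose that $r\ge1$. For a word $w$ of length $r$ we have $\chi(w_0)c_w(s-1)=\chi(w)c_w(s)$. Hence $c_w$ is constant, and it is zero unless $\chi(w)=\chi(w_0)$. The coefficient of $u=w_0'$ now gives
\begin{equation}\label{eq:pole}
c_u(s)-\frac{\chi(w_0)}{\chi(u)}c_u(s-1)=\sum_{k,\mu}c_{z_{k,\mu}u}\,s^{-k}.
\end{equation}
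The condition $\chi(z_{k,\mu}u)=\chi(w_0)$ determines $\mu$ in $\C/2\pi i\mathbb{Z}$. Therefore there is no cancellation on the right-hand side, and it has exactly one pole in $\C$. In particular $c_u$ has a pole. Let $s_1$ and $s_2$ be poles of $c_u$ with the smallest and the largest real part, respectively. Then the left-hand side of \eqref{eq:pole} has the two distinct poles $s_1$ and $s_2+1$. This is a contradiction, so $r=0$ and $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:1}$]
Let $R_0$ be the polynomial ring over $\C$ with one variable $X_p$ for each path $p$, and put $R=\C(s)\otimes R_0$. The degree of $X_p$ is defined to be the weight of $p$. We have two $\C(s)$-algebra homomorphisms
\[
\mathrm{ev}:X_p\longmapsto I(p;s),\qquad\theta:X_p\longmapsto\theta(p),
\]
where the first takes values in functions defined for large $\mathrm{Re}\,s$. It suffices to prove that their kernels are equal.

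Define a ring endomorphism $\varphi$ of $R$ by $\varphi(s)=s-1$ and, recursively,
\[
\chi(p)\varphi(X_p)=X_p+
\begin{cases}
k_1s^{-k_1-1}-\mu_1s^{-k_1}&\text{if }r=1,\\
s^{-k_1}X_{p'}-s^{-k_r}\chi(p'')\varphi(X_{p''})&\text{if }r\ge2.
\end{cases}
\]
By Proposition \ref{prop:diff}, $\mathrm{ev}(\varphi P)(s)=\mathrm{ev}(P)(s-1)$. Every word $w$ occurring in $\theta(p)$ satisfies $\chi(w)=\chi(p)$. Hence Proposition \ref{prop:formal} (i) gives $\theta\varphi=\varphi\theta$.

We first show that $\ker\theta\subset\ker\mathrm{ev}$. Since $\theta(R_0)\subset\bar\fh$, it is enough to treat $P\in R_0\cap\ker\theta$. Such a $P$ has no constant term, because $\theta(p)\in\bar\fm$. We use induction on its degree, the case of degree $0$ being clear. The map $\theta$ respects the gradings by $\chi$. So we may assume that $\prod\chi(p_j)$ has the same value $\chi_0$ for all monomials $\prod X_{p_j}$ of $P$. Then
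\[
\chi_0\varphi(P)=P+\sum_{j\ge1}s^{-j}P_j,
\]
where the $P_j\in R_0$ have smaller degree. From $\theta\varphi(P)=0$ we get $\theta(P_j)=0$, and so $\mathrm{ev}(P_j)=0$ by induction. Thus $f=\mathrm{ev}(P)$ satisfies $\chi_0f(s-1)=f(s)$.

The space $L^1(0,\infty)$ is closed under convolution. By Proposition \ref{prop:int}, $f$ is therefore the Laplace transform of some $g\in L^1(0,\infty)$. The injectivity of the Laplace transform gives $(\chi_0e^D-1)g(D)=0$ for almost all $D>0$. Hence $f=0$.

Conversely, $V=\theta(\ker\mathrm{ev})$ is a $\C(s)$-subspace with $\varphi(V)\subset V$. If $\theta(P)=1$, then $\mathrm{ev}(P)=1$ by what we have just proved, so $1\notin V$. Lemma \ref{lem:simple} gives $V=0$, as required.
\end{proof}

Theorem \ref{thm:1} and Proposition \ref{prop:formal} (ii) give the following relation for every $S$.

\begin{corollary}\label{cor:rel}
If $c\in\fA$ and $\kappa(c)\in\fm*\fm$, then $I(c;s)=0$ for $\mathrm{Re}\,s\ge0$. In particular, the linear relation $I(c;0)=0$ holds among multiple polylogarithms.
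\end{corollary}

For example, $z_{1,0}*z_{1,0}=2z_{1,0}z_{1,0}+z_{2,0}$ gives $Z(1,2;\alpha)=Z(3;\alpha)$.

\begin{remark}\label{rem:res}
Let $S$ contain $a=(1+i)/2$ and $b=(1-i)/2$, so that $\lambda_b-\lambda_a=\pi i$. Theorem \ref{thm:1} shows that $I(c;s)=0$ for
\[
c=\pi i\bigl([a,1,b]+[b,1,a]\bigr)+[a,2,b]-[b,2,a].
\]
But $\kappa(c)$ is a non-zero combination of letters, so it does not lie in $\fm*\fm$ (see Lemma \ref{lem:Lambda}). Thus Theorem \ref{thm:2} needs its hypothesis.
\end{remark}

\begin{remark}
The map $\Theta$ is a logarithmic derivative, or generalized Dynkin operator, in the sense of \cite{MP}. In level one, Kawashima's relation has been connected with nested sums of Hurwitz type in \cite{KXY}. The algebra $\bar\fh$ with the operator $\varphi$ is a formal model of such sums.
\end{remark}

\section{Proof of Theorem \ref{thm:2} and applications to multiple $L$-values and $T$-values}
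We recall three standard results, which apply to both $\fh$ and $\bar\fh$. For a non-empty word $u$, let $|u|$ be its length, and let $\langle u\rangle$ be the letter obtained by adding the subscripts of its letters.

First, Hoffman's logarithm
\[
\log(w)=\sum_{\substack{u_1\cdots u_l=w\\u_i\ne1}}\frac{(-1)^{|w|-l}}{|u_1|\cdots|u_l|}\langle u_1\rangle\cdots\langle u_l\rangle
\]
is an isomorphism from $(\fh,*)$ onto the shuffle algebra on the same letters (\cite{Ho}, \cite{HI}). Secondly, the shuffle algebra is the polynomial algebra on the Lyndon words (Radford's theorem, \cite[Chapter 6]{Re}). Thirdly, for the pairing which makes the words orthonormal, the orthogonal complement of the Lie polynomials in $\fm$ is spanned by the shuffles of two non-empty words (Ree's theorem, \cite[Chapter 3]{Re}).

Let $\delta$ be the transpose of the map which sends a word $y_1\cdots y_r$ to $[\cdots[y_1,y_2],\ldots,y_r]$. We put $\Lambda=\delta\circ\log$ on $\fm$ and on $\bar\fm$.

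\begin{lemma}\label{lem:Lambda}
$\mathrm{(i)}$ The kernels of $\Lambda$ are $\fm*\fm$ and $\bar\fm*\bar\fm$, respectively. The map $\Lambda$ fixes every letter, and commutes with $\tau$ and with $u\mapsto\bar u$.

$\mathrm{(ii)}$ The map $\tau$ is injective on $\fm$.
\end{lemma}

\begin{proof}
The kernels are given by the first and the third of the above results. The map $\log$ is a combination of mergers of letters, and $\delta$ is a combination of permutations of letters. Both operations commute with $\tau$ and with $u\mapsto\bar u$. This proves (i).

For fixed $\mu_1,\ldots,\mu_r$, identify $z_{k_1,\mu_1}\cdots z_{k_r,\mu_r}$ with the monomial $\prod d_i^{k_i-1}/(k_i-1)!$. Then $\tau$ is multiplication by $\sum(d_i-\mu_i)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:2}$]
We claim that $\theta(c)\in\bar\fm*\bar\fm$ implies $\kappa(c)\in\fm*\fm$. By Proposition \ref{prop:formal} (ii) and Lemma \ref{lem:Lambda} (i), the assumption gives
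\[
\overline{\tau\Lambda\kappa(c)}=0.
\]
In the image of a path under $\kappa$, a sum of consecutive $\mu_i$ is again of the form $\lambda_b-\lambda_a$. Since $\log$ merges only consecutive letters, every letter in $\tau\Lambda\kappa(c)$ is of the form $z_{k,\lambda_b-\lambda_a}$. As $S$ is non-resonant, distinct letters of this form remain distinct in $\bar\fh$. Hence $\tau\Lambda\kappa(c)=0$, and Lemma \ref{lem:Lambda} proves the claim.

Under the hypothesis of (ii), the elements $\theta(c_1),\ldots,\theta(c_n)$ are therefore linearly independent modulo $\bar\fm*\bar\fm$. Now $\bar\fh$ is a polynomial algebra on elements of $\bar\fm$. Polynomials with linearly independent linear parts are algebraically independent, by the Jacobian criterion. So (ii) follows from Theorem \ref{thm:1}. Assertion (i) follows from (ii) with $n=1$ and Corollary \ref{cor:rel}.
\end{proof}

From now on $S$ is non-resonant. Let $\mathcal P$ be the graded dual of $\fA$, and denote the basis dual to the paths by the same symbols. We make $\mathcal P$ an associative algebra: $pq$ is the concatenation if $p$ ends where $q$ starts, and is $0$ otherwise. Put
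\[
u_{a,k,b}=\sum_p\frac{(-1)^{r(p)-1}}{r(p)}\,p,\qquad u_{k,\mu}=\sum_{\lambda_b-\lambda_a=\mu}u_{a,k,b},
\]
where $p$ runs over the paths of weight $k$ from $a$ to $b$, and $r(p)$ is the length of $p$.

\begin{proposition}\label{prop:Lie}
The annihilator $\fL\subset\mathcal P$ of the space of linear relations among the $I(w;s)$ is the Lie subalgebra generated by the $u_{k,\mu}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:2} and Lemma \ref{lem:Lambda}, the space of relations is the kernel of $\delta\circ\log\circ\kappa$. So $\fL$ is the image of the Lie polynomials under the transpose of $\log\circ\kappa$. By the formula for $\log$, this transpose is the algebra homomorphism $z_{k,\mu}\mapsto u_{k,\mu}$.
\end{proof}

Let $d_S(n)$ be the dimension of the $\C$-span of the functions $I(w;s)$ for the words $w$ with $n+1$ letters. It is the dimension of $\fL$ in weight $n$. For $S=\{\infty\}$, $\fL$ is free on one generator in each weight, and we write $\ell(n)$ for $d_S(n)$. Let $N_q(n)$ be the number of words of length $n$ in $q$ letters up to rotation.

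\begin{corollary}\label{cor:dim}
There are integers $j(n)$, independent of $S$, with $0\le j(n)\le2\cdot3^{n-1}$ and the following property. If $|S|=m$ and the numbers $\lambda_b-\lambda_a$ $(a\ne b)$ are pairwise distinct, then
\begin{multline*}
d_S(n)=m(m-1)(m+1)^{n-1}-N_{m+1}(n)+mN_2(n)-m+1\\
+\ell(n)-\binom m2j(n).
\end{multline*}
This applies to multiple $L$-values of every prime level $m$.
\end{corollary}

\begin{proof}
The substitution $[a,k,b]\mapsto u_{a,k,b}$ is a graded automorphism of $\mathcal P$, since it is unitriangular with respect to length. We may therefore replace $\fL$ by the Lie algebra generated by the $[a,k,b]$ with $a\ne b$ and by the sums of loops $h_k=\sum_a[a,k,a]$. This is the direct sum of the subalgebra generated by the $h_k$, which contributes $\ell(n)$, and the subalgebra $\fL'$ generated by the elements
\[
\mathrm{ad}(h_{l_1})\cdots\mathrm{ad}(h_{l_i})[a,k,b]\qquad(i\ge0,\ a\ne b).
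\]
We call such an element an \emph{arrow} from $a$ to $b$, and a product of composable arrows a \emph{walk}.

Order the paths by the sum of the positions of their steps which are not loops. The largest path in a walk is obtained by placing, in each arrow, all loops before $[a,k,b]$. This gives a bijection from walks to paths whose last step is not a loop. Hence the walks are linearly independent, and there are $m(m-1)(m+1)^{n-1}$ of weight $n$. Encoding a closed path by the cyclic word $a_00^{k_1-1}\cdots a_{r-1}0^{k_r-1}$, we see that the closed walks of weight $n$ fall into
\[
N_{m+1}(n)-1-m(N_2(n)-1)
\]
classes under rotation.

Let $K$ be spanned by the open walks and by the differences of rotations of closed walks. Then $\fL'\subset K$, and both spaces decompose according to the set of points visited. Each set of two points contributes the same codimension $j(n)$, which is at most the number $2\cdot3^{n-1}$ of its walks. For the formula, it remains to show that $\fL'=K$ on sets of at least three points.

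Let $p\in\fL'$ be a walk from $a$ to $b\ne a$. If $q$ starts at $b$ and avoids $a$, then $pq\in\fL'$, as we see by taking brackets with the arrows of $q$ in turn. Similarly $qp\in\fL'$ if $q$ ends at $a$ and avoids $b$.

Now let $p$ be any walk from $a$ to $b\ne a$ which visits a third point, and cut it there as $p=q_1q_2$. We show $p\in\fL'$ by induction on its number of arrows. If $q_1$ visits $b$, then $q_1\in\fL'$ by induction, and if $q_2$ visits $a$, then $q_2\in\fL'$. If both hold, $p=[q_1,q_2]$. If exactly one holds, the preceding paragraph applies. If neither holds, we start from the last arrow of $p$ which leaves $a$, and extend it first to the right and then to the left. Finally, let $gq$ be a closed walk through at least three points, where $g$ is an arrow. Then $q\in\fL'$, and so $gq-qg\in\fL'$. This proves the formula.

Let the level $m$ be prime. We have $e^{-\lambda_a}=1-\xi$, where $\xi=1/a$ is $0$ or a primitive $m$-th root of unity. It suffices to show that $(1-\xi_1)(1-\xi_2)=(1-\xi_3)(1-\xi_4)$ implies $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$. Taking norms, we see that the two pairs contain the same number of zeros, which settles the case where a zero occurs. Otherwise we use
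\[
\xi_1\xi_2+\xi_3+\xi_4=\xi_3\xi_4+\xi_1+\xi_2.
\]
A rational linear relation among the $m$-th roots of unity has all its coefficients equal, so the two sides consist of the same terms. As $\xi_1\ne\xi_1\xi_2$, we get $\xi_1\in\{\xi_3,\xi_4\}$, and the assertion follows by cancellation.
\end{proof}

\begin{remark}
The case $m=2$ expresses $j(n)$ through the dimension in level two, and Proposition \ref{prop:Lie} computes it for each $n$. We have no closed formula for it. For $m\ge3$ it is exponentially smaller than the first two terms in Corollary \ref{cor:dim}.
\end{remark}

Finally, let $S=\{\infty,b\}$ with $b\in\mathbb{R}\setminus[0,1]$. This set is non-resonant, because $\lambda_b$ is real. For a word $w$ in two letters $A,B$, put
\[
T_b(w;s)=I\bigl(\eta_b\,w(e_0,\eta_b)\,e_0;s\bigr).
\]
At $s=0$ these are the multiple $T$-values of Kaneko and Tsumura (\cite{KT}) if $b=-1$, and Chapoton's one-parameter version of them (\cite{Ch}) in general. Let $w^\dagger$ be obtained by reversing $w$ and exchanging $A$ and $B$.

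\begin{corollary}\label{cor:T}
We have $T_b(w;s)=T_b(w^\dagger;s)$. If one word is chosen from each set $\{w,w^\dagger\}$, the resulting functions are algebraically independent over $\C(s)$.
\end{corollary}

\begin{proof}
The duality follows from \eqref{eq:forms} by the substitution $v\mapsto\lambda_b-v$. By Theorem \ref{thm:2}, it remains to show that there is no further linear relation.

Put $C_\infty=A$ and $C_b=-B$, and define $\rho:\mathcal P\to\C\langle A,B\rangle$ by
\[
\rho([a_0,k_1,\ldots,k_r,a_r])=A^{k_1-1}C_{a_1}A^{k_2-1}\cdots C_{a_{r-1}}A^{k_r-1}.
\]
Since $e_0=\eta_0-\eta_\infty$, the coefficient of a path $p$ from $b$ to $\infty$ in $\eta_bw(e_0,\eta_b)e_0$ is the coefficient of $w$ in $\rho(p)$. Let $\mathcal J^+$ (resp.\ $\mathcal J^-$) be the image under $\rho$ of the elements of $\fL$ supported on paths from $b$ to $\infty$ (resp.\ from $\infty$ to $b$). Every linear relation annihilates $\mathcal J^+$. So it suffices to show that $\mathcal J^+$ and $\mathcal J^-$ contain all polynomials fixed by $\dagger$.

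We use induction on the degree $n$. For any $a,a'\in S$ we have $\rho(u_{a,1,a'})=1$ and $\rho(u_{a,2,a'})=(A+B)/2$. This settles $n=0$. Let $n\ge1$, and let $P\in\mathcal J^+$ and $Q\in\mathcal J^-$ come from $\tilde P,\tilde Q\in\fL$. The brackets $[u_{1,0},\tilde P]$, $[u_{2,0},\tilde P]$ and $[[u_{b,1,\infty},\tilde Q],\tilde P]$ show that $\mathcal J^+$ contains
\begin{equation}\label{eq:three}
BP+PA,\quad(A+B)BP+PA(A+B),\quad AQBP+PAQB.
\end{equation}
The same holds for $\mathcal J^-$ with $A$ and $B$ exchanged. By induction, $P$ and $Q$ may be any $\dagger$-invariant polynomials of degree less than $n$. Thus it is enough to prove that a linear form $\psi$ in degree $n$ is zero if it satisfies $\psi(w)=\psi(w^\dagger)$ and vanishes on \eqref{eq:three}. Such a form satisfies
\[
\psi(BP)=\psi(BBP)=\psi(AQBP)=0\qquad(P=P^\dagger,\ Q=Q^\dagger).
\]
This settles $n=1$, so let $n\ge2$.

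Taking $P=1$ and $Q=w+w^\dagger$ gives $\psi(AwB)=0$. Taking $P=wA+Bw^\dagger$ gives $\psi(BwA)=-\psi(BBw^\dagger)$. Adding this equation for $w$ and $w^\dagger$, we get $\psi(BwA)=0$. Hence also $\psi(wAA)=\psi(BBw^\dagger)=0$. By duality, it remains to prove that $f(v)=\psi(AvA)$ vanishes for the words $v$ ending in $B$.

Take $Q=u+u^\dagger$ and $P=wA+Bw^\dagger$. If $w=B$, the two terms of $P$ are equal. If $w$ is empty or begins with $A$ or $BB$, the second term contributes nothing, by the preceding paragraph. Therefore
\begin{equation}\label{eq:flip}
f(uBw)=-f(u^\dagger Bw)\quad\text{unless $w$ begins with $BA$.}
\end{equation}
In particular, $f(uBw)=0$ for such $w$ if $u=u^\dagger$, for instance if $u$ is empty.

Write $v=A^iB^jv_1$, where $j\ge1$ and $v_1$ is empty or begins with $A$. If $v_1$ is empty, then $f(v)=-f(B^{i+j})=0$. Suppose that it is not. If $j\ne2$, then $f(v)=-f(B^{i+j}v_1)$, which is zero unless $(i,j)=(1,1)$. If $j=2$, then $f(v)=-f(AB^{i+1}v_1)$. This forces $f(v)=0$ if $i=1$, and also if $i\ge2$, by the previous case. In all cases,
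\begin{equation}\label{eq:red}
f(A^iB^jv_1)\in\{0,\pm f(ABv_1)\}.
\end{equation}
Now write $v_1=A^kB^lv_2$, where $k,l\ge1$ and $v_2$ is empty or begins with $A$. By \eqref{eq:flip},
\[
f(ABv_1)=-f(A^{l-1}B^kABBv_2).
\]
By \eqref{eq:red}, this is $0$ or $\pm f(ABABBv_2)$. The last value vanishes by \eqref{eq:flip}, because $ABAB$ is fixed by $\dagger$. Hence $\psi=0$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} J. Ablinger and C. Schneider, Algebraic independence of sequences generated by (cyclotomic) harmonic sums, Ann. Comb. 22 (2018), 213--244.
\bibitem{AK} T. Arakawa and M. Kaneko, On multiple $L$-values, J. Math. Soc. Japan 56 (2004), 967--991.
\bibitem{Bo} O. Bouillot, The algebra of Hurwitz multizeta functions, C. R. Math. Acad. Sci. Paris 352 (2014), 865--869.
\bibitem{Ch} F. Chapoton, Multiple $T$-values with one parameter, arXiv:2108.08534.
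\bibitem{HMO} M. Hirose, H. Murahara and T. Onozuka, On the linear relations among parametrized multiple series, Ramanujan J. 60 (2023), 1095--1105.
\bibitem{HS} M. Hirose and N. Sato, Iterated beta integrals, arXiv:2603.25717.
\bibitem{Ho} M. E. Hoffman, Quasi-shuffle products, J. Algebraic Combin. 11 (2000), 49--68.
\bibitem{HI} M. E. Hoffman and K. Ihara, Quasi-shuffle products revisited, J. Algebra 481 (2017), 293--326.
\bibitem{Ig} M. Igarashi, A parametrized generalization of Ohno's relation for multiple zeta values, arXiv:0908.2536.
\bibitem{KT} M. Kaneko and H. Tsumura, On multiple zeta values of level two, Tsukuba J. Math. 44 (2020), 213--234.
\bibitem{KXY} M. Kaneko, C. Xu and S. Yamamoto, A generalized regularization theorem and Kawashima's relation for multiple zeta values, J. Algebra 580 (2021), 247--263.
\bibitem{KMS} H. Kawamura, T. Maesaka and S. Seki, Multivariable connected sums and multiple polylogarithms, Res. Math. Sci. 9 (2022).
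\bibitem{Ka} G. Kawashima, A class of relations among multiple zeta values, J. Number Theory 129 (2009), 755--788.
\bibitem{KaT} G. Kawashima and T. Tanaka, Newton series and extended derivation relations for multiple $L$-values, arXiv:0801.3062.
\bibitem{MP} F. Menous and F. Patras, Logarithmic derivatives and generalized Dynkin operators, J. Algebraic Combin. 38 (2013), 901--913.
\bibitem{Re} C. Reutenauer, Free Lie Algebras, Oxford University Press, 1993.
\end{thebibliography}
\end{document}
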